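\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline u}
\newcommand{\ov}{\overline v}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[The biharmonic Gel'fand problem without Moser iteration]{The biharmonic Gel'fand problem\\ without Moser iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J91, 35B53, 35B65, 35B35}

\begin{abstract}
We give short proofs of the Liouville theorem and of the regularity theorem of Dupaigne, Ghergu, Goubet and Warnault for stable solutions of $\Delta^2u=e^u$.
\end{abstract}

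\maketitle

\section{Introduction}

Stability is a severe constraint on solutions of the Gel'fand equation $-\Delta u=e^u$ in low dimensions. M.G. Crandall and P.H. Rabinowitz \cite{cr} showed that, up to dimension $9$, it yields a uniform bound for the minimal solutions of the Dirichlet problem. E.N. Dancer and A. Farina \cite{df} showed that for $3\le N\le9$ no solution in $\R^N$ is stable outside a compact set. The fourth order counterparts of these results are the two main theorems of L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault \cite{dggw}. Their paper relies on a local bootstrap of Moser type for the pair $(u,\Delta u)$. The purpose of this note is to prove both theorems without it.

We start with classical solutions of
\begin{equation}\label{entire}
\Delta^2u=e^u\qquad\text{in }\R^N.
\end{equation}
Such a solution is called stable outside the compact set $K$ if
\begin{equation}\label{stabK}
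\int_{\R^N}e^u\varphi^2\,dx\le\int_{\R^N}|\Delta\varphi|^2\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^N\setminus K).
\end{equation}
Put $v=-\Delta u$ and let $\ov(r)$ be the mean of $v$ over $\partial B_r$.

\begin{theorem}\label{liouville}
Let $5\le N\le12$ and let $u\in C^4(\R^N)$ solve \eqref{entire}. If $\ov(r)\to0$ as $r\to+\infty$, then there is no compact set outside which $u$ is stable.
\end{theorem}

\begin{remark}
In \cite{dggw}, stability is required for all test functions in $H^2\cap H^1_0(\R^N\setminus K)$, so the statement above contains theirs. We shall only use \eqref{stabK} for radial $\varphi$. The theorem fails if $N\ge13$, and also if the condition on $\ov$ is dropped, see \cite{bffg}.
\end{remark}

\begin{remark}
The proof in \cite{dggw} interpolates \eqref{stabK} to a second order inequality, bootstraps local $L^p$ estimates, and applies the Serrin--Trudinger inequality to get $|x|^4e^u\to0$. It then concludes, as in \cite{df}, with spherical means and Jensen's inequality. A second proof, by a monotonicity formula and a blow-down analysis, is due to M. Fazly, J. Wei and W. Yang \cite{fwy}. Following A. Hyder and W. Yang \cite{hy1}, they exclude homogeneous solutions by testing stability with a truncated power of $|x|$.

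We keep only this test function and the final use of Jensen's inequality. The observation is that they can be applied to $u$ itself. The test function bounds $r^4\,\overline{e^u}$ on average with respect to $dr/r$, and a bound of this kind passes through the averaged equation with no loss in the constant. Neither pointwise decay nor homogeneity is needed.
\end{remark}

Next, let $\Omega\subset\R^N$ be a bounded domain with smooth boundary and consider the Navier problem
\begin{equation}\label{navier}
\left\{
\begin{aligned}
&\Delta^2u=\lambda e^u&&\text{in }\Omega,\\
&u=\Delta u=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
We recall the standard facts which define its extremal solution, see \cite{bg,ceg}. There is $\lambda^*\in(0,+\infty)$ such that \eqref{navier} has a minimal solution $u_\lambda\in C^\infty(\overline\Omega)$ for $0<\lambda<\lambda^*$, and no solution for $\lambda>\lambda^*$. The function $u_\lambda$ is positive, increases with $\lambda$, and is stable:
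\begin{equation}\label{stab}
\int_\Omega\lambda e^{u_\lambda}\varphi^2\,dx\le\int_\Omega|\Delta\varphi|^2\,dx\qquad\text{for all }\varphi\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}
The extremal solution is $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.

\begin{theorem}\label{regularity}
Let $p^*\approx3.034$ be the largest root of $P(X)=(X-\frac12)^3-8(X-\frac12)+4$.
\begin{itemize}
\item For $1\le N\le12$, $u^*$ belongs to $C^\infty(\overline\Omega)$.
\item For $N\ge13$, there is a compact set $\Sigma\subset\overline\Omega$ of Hausdorff dimension at most $N-4p^*$ such that $u^*$ belongs to $C^\infty(\overline\Omega\setminus\Sigma)$.
\end{itemize}
\end{theorem}

\begin{remark}
The first item was obtained for $N\le8$ by C. Cowan, P. Esposito and N. Ghoussoub \cite{ceg}, for $N\le10$ by Cowan and Ghoussoub \cite{cg}, and in full in \cite{dggw}. It follows from a short global $L^p$ estimate. We reprove this estimate in Section \ref{sec:low}. The computation is that of \cite{dggw}, except that a first eigenfunction takes the place of complex interpolation.

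The second item is stated in \cite{dggw} for interior points. There, it requires a Morrey bound for $\Delta u$, the local bootstrap, and the exponential integrability of Riesz potentials. We replace all three by a single decay lemma, which also holds at boundary points. The scheme of the lemma is to split $u$ into a near and a far potential and to treat the far one by subharmonicity. It goes back to K. Wang \cite{wang} for $-\Delta u=e^u$; see also \cite{dg,hy2}, and \cite{ff} for general second order equations. The simplification comes from using the near potential itself as a test function in \eqref{stab}, which makes local higher integrability of $e^u$ unnecessary.
\end{remark}

\noindent{\bf Notation.} A bar denotes the mean over $\partial B_r$, where $B_r=B_r(0)$, and $\ln^+=\max(\ln,0)$. The symbol $\lesssim$ stands for an inequality up to a factor depending only on $N$ and $\Omega$. The constant $C$ may change from line to line.

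\section{The Liouville theorem}

This section contains the whole proof of Theorem \ref{liouville}. Suppose that $\ov(r)\to0$ and that \eqref{stabK} holds with $K\subset B_{R_0}$. We say that a function $g\ge0$ on $(0,+\infty)$ has \emph{logarithmic mean at most $A$} if, for some constant $C$,
\begin{equation}\label{logmean}
\int_0^Rg(r)\,\frac{dr}r\le A\ln^+R+C\qquad\text{for all }R>0.
\end{equation}

\step1 \emph{The function $g_0(r)=r^4\,\overline{e^u}(r)$ has logarithmic mean at most $\frac{N^2(N-4)^2}{16}$.}

Fix a radial $\zeta\in C_c^\infty(B_2)$ equal to $1$ in $B_1$. For $R>2R_0$, use \eqref{stabK} with
$$
\varphi(x)=|x|^{2-N/2}\bigl(\zeta(x/R)-\zeta(x/R_0)\bigr).
$$
For $2R_0<|x|<R$ we have $\varphi^2=|x|^{4-N}$ and $|\Delta\varphi|^2=\frac{N^2(N-4)^2}{16}|x|^{-N}$. By scaling, the two remaining annuli contribute to $\int|\Delta\varphi|^2\,dx$ an amount independent of $R$. In polar coordinates, we get
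$$
\int_{2R_0}^Rg_0(r)\,\frac{dr}r\le\frac{N^2(N-4)^2}{16}\ln R+C.
$$
The integral over $(0,2R_0)$ is finite, so the claim follows.

\step2 \emph{Let $\gamma=\frac{N^2(N-4)}{32(N-2)}$. Then $\ou(R)\ge-\gamma\ln R-C$ for $R\ge1$.}

The spherical means satisfy $-(r^{N-1}\ov')'=r^{N-1}\overline{e^u}$ and $-(r^{N-1}\ou')'=r^{N-1}\ov$. We integrate three times, the second time from $+\infty$, where $\ov$ vanishes:
\begin{align*}
g_1(r)&:=-r^3\,\ov'(r)=\int_0^1g_0(rs)\,s^{N-5}\,ds,\\
g_2(r)&:=r^2\,\ov(r)=\int_1^\infty g_1(rs)\,s^{-3}\,ds,\\
g_3(r)&:=-r\,\ou'(r)=\int_0^1g_2(rs)\,s^{N-3}\,ds.
\end{align*}
In particular, these functions are nonnegative. If $g$ satisfies \eqref{logmean}, then
$$
\int_0^Rg(rs)\,\frac{dr}r=\int_0^{Rs}g(r)\,\frac{dr}r\le A\ln^+R+A\ln^+s+C.
$$
The three weights above have masses $\frac1{N-4}$, $\frac12$ and $\frac1{N-2}$, and $\ln^+s$ is integrable against each of them. By Tonelli's theorem, each integration multiplies the bound on the logarithmic mean by the corresponding mass. So $g_3$ has logarithmic mean at most
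$$
\frac{N^2(N-4)^2}{16}\cdot\frac1{2(N-2)(N-4)}=\gamma.
$$
Since $\int_0^Rg_3\,\frac{dr}r=u(0)-\ou(R)$, this is the claim.

\step3 By Jensen's inequality and Step 2,
$$
g_0(r)\ge r^4e^{\ou(r)}\ge e^{-C}r^{4-\gamma}\qquad\text{for }r\ge1.
$$
For $5\le N\le12$ we have $\gamma\le\frac{144}{32}\cdot\frac8{10}<4$. Hence $\int_1^Rg_0\,\frac{dr}r$ grows at least like a positive power of $R$, which is incompatible with Step 1.\qed

\begin{remark}
The same three steps prove the theorem of Dancer and Farina. Take $g_0=r^2\,\overline{e^u}$ and the power $|x|^{1-N/2}$ in Step 1. A single integration then gives $\gamma=\frac{N-2}4$, which is less than $2$ for $3\le N\le9$.
\end{remark}

\section{The extremal solution in dimension $1\le N\le12$}\label{sec:low}

Here we establish the first item of Theorem \ref{regularity}. For $0<\lambda<\lambda^*$, write $u=u_\lambda$, $v=-\Delta u$ and $f=f_\lambda=\lambda e^u$. Set $a=\sqrt f$. Then $-\Delta v=a^2$ in $\Omega$ and $v=0$ on $\partial\Omega$, so that $v>0$ in $\Omega$.

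The following inequality is due to Cowan and Ghoussoub \cite{cg} and to Dupaigne, Farina and Sirakov \cite{dfs}. We prove it by the classical argument for the operator monotonicity of the square root.

\begin{lemma}\label{root}
For all $\varphi\in H^1_0(\Omega)$, we have $\int_\Omega a\varphi^2\,dx\le\int_\Omega|\nabla\varphi|^2\,dx$.
\end{lemma}

\begin{proof}
The infimum $\mu>0$ of $\int_\Omega|\nabla\varphi|^2\,dx\big/\int_\Omega a\varphi^2\,dx$ is attained by a function $\phi\in H^2(\Omega)\cap H^1_0(\Omega)$ which solves $-\Delta\phi=\mu a\phi$. For this function, \eqref{stab} reads $\int_\Omega a^2\phi^2\,dx\le\mu^2\int_\Omega a^2\phi^2\,dx$. Thus $\mu\ge1$.
\end{proof}

\begin{proposition}\label{Lp}
Let $N\ge1$ and $3\le p<p^*$. Then $f_\lambda$ is bounded in $L^p(\Omega)$, uniformly in $\lambda$.
\end{proposition}

\begin{proof}
Let $q=2p-1$ and let $\|\cdot\|$ be the norm of $L^q(\Omega,a\,dx)$, so that $\|a\|^q=\int_\Omega f^p\,dx$. Let $b=\lambda^{q/4}$ be the boundary value of $a^{q/2}$. Apply Lemma \ref{root} to $v^{q/2}$ and to $a^{q/2}-b$, integrate by parts, and use H\"older's inequality:
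\begin{gather*}
\|v\|^q\le\int_\Omega|\nabla v^{q/2}|^2\,dx=\frac{q^2}{4(q-1)}\int_\Omega a^2v^{q-1}\,dx\le\frac{q^2}{4(q-1)}\|a\|\,\|v\|^{q-1},\\
\int_\Omega a(a^{q/2}-b)^2\,dx\le\int_\Omega|\nabla a^{q/2}|^2\,dx=\frac q8\int_\Omega(a^q-b^2)v\,dx\le\frac q8\|a\|^{q-1}\|v\|.
\end{gather*}
The first line bounds $\|v\|$ by $\frac{q^2}{4(q-1)}\|a\|$. Inserting this in the second and expanding the square, we find
$$
\Bigl(1-\frac{q^3}{32(q-1)}\Bigr)\int_\Omega a^{q+1}\,dx\le2b\int_\Omega a^{q/2+1}\,dx.
$$
The factor on the left equals $-P(p)/(4q-4)$. It is positive, because $P(3)<0=P(p^*)$ and $P$ is convex on $[3,p^*]$. Since $q/2+1<q+1$ and $b\le(\lambda^*)^{q/4}$, H\"older's inequality completes the proof.
\end{proof}

Choose $p\in(3,p^*)$. By elliptic regularity, $u_\lambda$ is bounded in $W^{4,p}(\Omega)$, which embeds in $L^\infty(\Omega)$ when $N\le12$. A second application of elliptic regularity gives $u^*\in C^\infty(\overline\Omega)$.\qed

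\section{A decay argument}

From now on $N\ge5$, and all functions defined in $\Omega$ are extended by zero. If $0\le g\in L^\infty(\Omega)$, the solution of $\Delta^2z=g$ with $z=\Delta z=0$ on $\partial\Omega$ lies in $C^3(\overline\Omega)$. Two applications of the maximum principle show that, in $\Omega$,
\begin{equation}\label{potential}
0\le-\Delta z\lesssim|\cdot|^{2-N}*g,\qquad0\le z\lesssim|\cdot|^{4-N}*g.
\end{equation}
For $x\in\overline\Omega$ and $r>0$, define
$$
E_\lambda(x,r)=r^2\int_\Omega\max(r,|x-y|)^{2-N}f_\lambda(y)\,dy.
$$
Up to a constant, this is $r^2$ times the mean over $\partial B_r(x)$ of the Newtonian potential of $f_\lambda$, so it plays the role that $r^2\ov$ had in Section 2. Clearly,
\begin{equation}\label{mass}
\int_{B_r(x)}f_\lambda\,dy\le r^{N-4}E_\lambda(x,r).
\end{equation}

\begin{lemma}\label{decay}
There are $\theta,\eps\in(0,1)$, depending only on $N$ and $\Omega$, with the following property. If $0<\lambda<\lambda^*$, $x\in\overline\Omega$, $0<r\le1$ and $E_\lambda(x,r)\le\eps$, then
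$$
E_\lambda(x,\theta r)\le\tfrac12E_\lambda(x,r).
$$
\end{lemma}

\begin{proof}
Translate so that $x=0$, and assume that $E:=E_\lambda(0,r)\le1$. Write $u=w+h$, where
$$
\Delta^2w=f\,\mathbf 1_{B_r},\qquad\Delta^2h=f\,\mathbf 1_{\Omega\setminus B_r}\qquad\text{in }\Omega,
$$
both with Navier boundary conditions. By \eqref{potential}, $w,h\ge0$.

\step1 \emph{The near potential satisfies}
\begin{equation}\label{near}
\int_\Omega fw^2\,dy\le r^{N-4}E\qquad\text{and}\qquad\int_{B_r}w\,dy\lesssim r^NE.
\end{equation}
Indeed, \eqref{stab} with $\varphi=w$ gives
$$
\int_\Omega fw^2\,dy\le\int_\Omega|\Delta w|^2\,dy=\int_{B_r}fw\,dy\le\Bigl(\int_{B_r}f\,dy\Bigr)^{1/2}\Bigl(\int_\Omega fw^2\,dy\Bigr)^{1/2},
$$
while \eqref{potential} gives $\int_{B_r}w\,dy\lesssim r^4\int_{B_r}f\,dy$. Now use \eqref{mass}.

\step2 \emph{The far potential satisfies}
\begin{equation}\label{far}
\lambda e^h\lesssim r^{-4}E\qquad\text{in }B_{r/4}.
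\end{equation}
By \eqref{potential}, in $\Omega\cap B_{r/2}$ we have
$$
-\Delta h\lesssim\int_{\Omega\setminus B_r}|y|^{2-N}f\,dy\le r^{-2}E\le r^{-2}.
$$
So $h+C_0|y|^2/r^2$ is subharmonic in $\Omega\cap B_{r/2}$ for some $C_0=C_0(N,\Omega)>0$. This continuous function also satisfies the mean value inequality at the points of $B_{r/2}\setminus\Omega$, since $h\ge0$ vanishes there. It is therefore subharmonic in $B_{r/2}$. For $y\in B_{r/4}$ we obtain $h(y)\le\fint_{B_{r/4}(y)}h+C_0$ and, by Jensen's inequality,
$$
\lambda e^{h(y)}\lesssim r^{-N}\int_{B_r}\lambda e^h\le r^{-N}\Bigl(\int_{B_r}f+\lambda|B_r\setminus\Omega|\Bigr).
$$
As $\partial\Omega$ is smooth, $|B_r|\lesssim|B_r\cap\Omega|$. As $f\ge\lambda$ in $\Omega$, it follows that $\lambda|B_r\setminus\Omega|\lesssim\int_{B_r}f$. Thus \eqref{far} follows from \eqref{mass}.

\step3 Let $L>0$ and $0<\theta\le\frac14$. Where $w\le L$ we have $e^w\le1+e^Lw$, and elsewhere $1\le L^{-2}w^2$. Since $f=\lambda e^he^w$ in $\Omega$, \eqref{far} yields
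$$
f\lesssim r^{-4}E\,(1+e^Lw)+L^{-2}fw^2\qquad\text{in }B_{r/4}.
$$
Now $E_\lambda(0,\theta r)=\int_\Omega kf\,dy$, where $k(y)=(\theta r)^2\max(\theta r,|y|)^{2-N}$. This kernel satisfies $k\le(\theta r)^{4-N}$ and $\int_{B_{r/4}}k\,dy\lesssim\theta^2r^4$. So, by \eqref{near},
$$
\int_{B_{r/4}}kf\,dy\lesssim\theta^2E+\theta^{4-N}\bigl(e^LE^2+L^{-2}E\bigr).
$$
Outside $B_{r/4}$ we have $k\lesssim\theta^2r^2\max(r,|y|)^{2-N}$, so the rest of the integral is $\lesssim\theta^2E$. Altogether,
$$
E_\lambda(0,\theta r)\le C(N,\Omega)\bigl(\theta^2+\theta^{4-N}L^{-2}+\theta^{4-N}e^LE\bigr)E.
$$
Choose $\theta$ small, then $L$ large, then $\eps$ small, so that the factor in front of $E$ is at most $\frac12$ whenever $E\le\eps$.
\end{proof}

\section{The singular set in dimension $N\ge13$}

It remains to prove the second item of Theorem \ref{regularity}. Let $f^*=\lambda^*e^{u^*}$. By Proposition \ref{Lp} and monotone convergence, $f^*\in L^p(\Omega)$ for $3\le p<p^*$. Define $E^*$ from $f^*$ in the same way as $E_\lambda$ from $f_\lambda$. Then $E_\lambda\le E^*$, and $E^*(\cdot,r)$ is continuous for each $r$. With $\eps$ as in Lemma \ref{decay}, the set
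$$
\Sigma=\bigl\{x\in\overline\Omega\;:\;E^*(x,r)\ge\eps\text{ for all }r\in(0,1]\bigr\}
$$
is thus compact.

\step1 \emph{The function $u^*$ is smooth in $\overline\Omega\setminus\Sigma$.}

Let $x_0\in\overline\Omega\setminus\Sigma$. There are $r\in(0,1]$ and a neighborhood $V$ of $x_0$ in $\overline\Omega$ such that $E_\lambda(x,r)\le\eps$ for all $x\in V$ and all $\lambda$. By Lemma \ref{decay}, $E_\lambda(x,\theta^jr)\le2^{-j}$ for all $j\ge0$. Using \eqref{potential} and \eqref{mass}, we get for $x\in V$
\begin{align*}
u_\lambda(x)&\lesssim r^{4-N}\int_\Omega f^*\,dy+\sum_{j\ge0}(\theta^{j+1}r)^{4-N}\int_{B_{\theta^jr}(x)}f_\lambda\,dy\\
&\le r^{4-N}\int_\Omega f^*\,dy+2\theta^{4-N}.
\end{align*}
So $u_\lambda$ is bounded in $V$, uniformly in $\lambda$. It is also bounded in $W^{4,3}(\Omega)$, by Proposition \ref{Lp}. The local interior and boundary estimates for the Dirichlet problems $-\Delta v=\lambda e^u$ and $-\Delta u=v$ then bound each derivative of $u_\lambda$ near $x_0$, uniformly in $\lambda$.

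\step2 \emph{If $3\le p<p^*$, then $\mathcal H^{N-4p}(\Sigma)=0$.}

We use the following classical fact \cite[Section 2.4.3, Theorem 3]{eg}: if $g\in L^1(\R^N)$ and $0\le d<N$, then $r^{-d}\int_{B_r(x)}|g|\to0$ as $r\to0$, for $\mathcal H^d$-almost every $x$. Take $g=(f^*)^p$ and $d=N-4p>0$, and let $x\in\overline\Omega$ be such a point. By H\"older's inequality,
$$
m(r):=r^{4-N}\int_{B_r(x)}f^*\,dy\le C\Bigl(r^{4p-N}\int_{B_r(x)}(f^*)^p\,dy\Bigr)^{1/p}\longrightarrow0\qquad\text{as }r\to0.
$$
Since $f^*\in L^1(\Omega)$, the function $m$ is then bounded on $(0,+\infty)$. By Tonelli's theorem and dominated convergence,
$$
E^*(x,r)=(N-2)\int_1^\infty m(rs)\,s^{-3}\,ds\longrightarrow0\qquad\text{as }r\to0.
$$
Hence $x\notin\Sigma$, which proves Step 2.

Letting $p\uparrow p^*$, we conclude that the Hausdorff dimension of $\Sigma$ is at most $N-4p^*$.\qed

\end{document}
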